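# Uniqueness of Gibbs barycentres by comparison with the uniform measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Said and Manton proved that, below an explicit temperature, a Gibbs distribution on a simply connected compact symmetric space has a unique Riemannian barycentre. We give a short proof that needs no analysis of the cut locus, no root systems and no differentiability of the variance function. Every variance function is semiconcave, and that of the uniform measure is constant. Hence the variance function of a bounded density is also semiconvex. The proof recovers the original critical temperature, doubles the range of radii, and does not need simple connectedness.

## 1. The theorem

Let $M$ be a compact connected Riemannian manifold of dimension $n\ge1$, with volume $V$ and diameter $D$. Integrals are taken with respect to Riemannian volume. For a bounded measurable function $q$, put

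$$f_x(y)=\tfrac12 d(x,y)^2,\qquad F_q(y)=\int_M f_x(y)\,q(x)\,dx .$$

A *barycentre* of a probability density $p$ is a global minimiser of the variance function $F_p$. One exists by compactness.

Throughout, **$M$ is homogeneous and has nonnegative sectional curvature**. This includes every compact symmetric space [He]. Fix $c>0$ such that

$$\sec\le c^2,\qquad \operatorname{inj}M\ge \pi/c,$$

and put $R=\pi/(2c)$. Every sufficiently large $c$ is admissible. On a simply connected compact symmetric space, one may take $c^2$ to be the maximal sectional curvature, and then $R$ is the convexity radius $r_{cx}$ [Cr, CE].

Fix $x^*\in M$, and write $r=d(x^*,\cdot)$ and $B_\rho=\{r<\rho\}$. Let $U:M\to\mathbb R$ be measurable and continuous at $x^*$, with

$$U(x^*)=0,\qquad U_\rho:=\inf_{M\setminus B_\rho}U>0\quad\text{for all }\rho>0 .$$

Up to an additive constant, every continuous function with a unique global minimum at $x^*$ qualifies. The Gibbs density at temperature $T$ is $p_T=e^{-U/T}/Z$, where $Z=\int_M e^{-U/T}$.

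**Theorem 1.** *For every $0<\delta<R$ there is an explicit $T_\delta>0$ such that, for $0<T<T_\delta$:*

1. *$F_{p_T}$ is strongly convex on $B_\delta$.*
2. *$p_T$ has a unique barycentre, and it lies in $B_\delta$.*
3. *If $M$ is symmetric and $U$ is invariant under the geodesic symmetry at $x^*$, then this barycentre is $x^*$.*

### Previous work

The main theorem on barycentres in Said's thesis [S, Proposition 2.3 and Lemma 2.2] is joint work with Manton [SM1, SM2]. It is Theorem 1 under three further restrictions: $M$ is a simply connected compact symmetric space, $\delta<r_{cx}/2$, and $U$ lies between two positive multiples of $r^2$ near $x^*$. Positivity of $U_\rho$ is used there too. The critical temperature is specified in [S, §2.7].

The classical uniqueness theorems of Karcher [K] and Afsari [A] require support in a small ball. A Gibbs density has full support, and $f_x$ has no lower Hessian bound at the cut locus of $x$. Concentration of mass alone cannot overcome this, since arbitrarily small atoms can destroy uniqueness [HL].

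Said and Manton describe the cut locus by restricted roots. They show by dimension theory that the cut loci along a geodesic sweep out a null set. They then prove uniform integrability of the singular Hessians, differentiate twice under the integral, and estimate the result using the polar integration formula of the symmetric space.

A second route is now available. Following Hotz, Le and Wood [HLW], Qiu, Yao and Yu [QYY] compute the Hessian of $F_p$ for continuous $p$ on any closed manifold. Their formula can be used to deduce qualitative low-temperature uniqueness. It rests on the fine structure of the cut locus and contains an integral over its regular part.

### What is new

Lemma 2 below replaces the whole cut-locus analysis by one subtraction. Its two ingredients are well known: semiconcavity of variance functions (see [LH]) and constancy of $F_1$ (used, for instance, in the examples of [QYY]). To my knowledge they have not been combined in this way. On the circle, the uniform density is a known benchmark for uniqueness [HH, Ch], and Charlier [Ch] asks whether this extends to curved spaces.

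Section 3 contains the complete proof of Theorem 1. Section 4 checks that the same argument covers the critical temperature printed in [S], so nothing quantitative is lost. Section 5, which the theorem does not need, recovers the differentiability statement of [S]. Theorem 1 and Section 5 together answer the first open problem of [S, Chapter 6], on spaces that are not simply connected.

## 2. Three textbook facts

For a continuous function $F$, we write $\operatorname{Hess}F\ge a$ on an open set if $t\mapsto F(\gamma(t))-at^2/2$ is convex along every unit-speed geodesic $\gamma$ in that set. Upper bounds are defined in the same way, using concavity. Strong convexity means a lower bound with $a>0$.

These inequalities require no differentiability. They can be added and integrated against nonnegative weights, because convexity is preserved by these operations.

We use the following facts of comparison geometry [CE, Cha].

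**(A)** *Since $\sec\ge0$, we have $\operatorname{Hess}f_x\le1$ on all of $M$.*

**(B)** *Since $\sec\le c^2$ and $\operatorname{inj}M\ge2R$, the function $f_x$ is smooth where $d(x,y)<2R$. There*

$$\operatorname{Hess}f_x(y)\ge h(d(x,y)),\qquad h(t)=ct\cot(ct).$$

The function $h$ decreases on $[0,2R)$, with $h(0)=1$ and $h(R)=0$.

**(C)** *Balls of radius less than $R$ are geodesically convex.*

Fact (A) is a form of Toponogov's theorem. We recall why it holds at cut points too. Let $\alpha:[0,1]\to M$ be a minimising geodesic from $x$ to $\gamma(0)$. Let $E$ be the parallel field along $\alpha$ with $E(1)=\dot\gamma(0)$. The curve $s\mapsto\exp_{\alpha(s)}(tsE(s))$ joins $x$ to $\gamma(t)$, so its energy $e(t)$ is at least $f_x(\gamma(t))$, with equality at $t=0$. The second variation formula and $\sec\ge0$ give $e''(0)\le\int_0^1|E|^2=1$. Thus $f_x\circ\gamma$ has, at every point, an upper support function with second derivative at most $1$. This gives (A).

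## 3. Proof of Theorem 1

**Lemma 2.** *If $q$ is measurable and $0\le q\le\varepsilon$, then $\operatorname{Hess}F_q\ge\int_M q-\varepsilon V$ on all of $M$.*

*Proof.* Isometries preserve distance and volume and act transitively, so $F_1$ is constant. Therefore

$$F_q=\text{constant}-F_{\varepsilon-q}.$$

Since $\varepsilon-q\ge0$, fact (A) gives $\operatorname{Hess}F_{\varepsilon-q}\le\varepsilon V-\int_M q$. ∎

**Lemma 3.** *Let $p$ be a bounded probability density. Let $\delta,\rho>0$ satisfy $\delta+\rho<2R$, and put $\eta=V\sup_{M\setminus B_\rho}p$. Then*

$$\operatorname{Hess}F_p\ \ge\ 1-\eta-\int_{B_\rho}\bigl(1-h(\delta+r)\bigr)\,p\qquad\text{on }B_\delta, \tag{1}$$

*and every barycentre $b$ of $p$ satisfies*

$$r(b)^2\le4\Bigl(\int_{B_\rho}r^2p+D^2\eta\Bigr). \tag{2}$$

*Proof.* Let $q=p\,\mathbf 1_{M\setminus B_\rho}$. Lemma 2 gives $\operatorname{Hess}F_q\ge1-\int_{B_\rho}p-\eta$. For $x\in B_\rho$ and $y\in B_\delta$ we have $d(x,y)\le\delta+r(x)<2R$. So (B) gives $\operatorname{Hess}F_{p-q}\ge\int_{B_\rho}h(\delta+r)\,p$ on $B_\delta$. Adding the two bounds proves (1).

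Estimate (2) is the usual localisation by the triangle inequality in $L^2(p)$, as in [HL]. Since $b$ minimises $F_p$,

$$r(b)\le\|d(b,\cdot)\|_{L^2(p)}+\|r\|_{L^2(p)}\le2\|r\|_{L^2(p)}.$$

Finally, $\int r^2q\le D^2\eta$. ∎

*Proof of Theorem 1.* Put

$$\rho=\min\Bigl\{\frac\delta3,\frac{R-\delta}2\Bigr\},\qquad \eta_0=\min\Bigl\{h(\delta+\rho),\frac{\delta^2}{8D^2}\Bigr\},\qquad w=\operatorname{vol}\{U\le U_\rho/2\}.$$

Then $0<\eta_0<1$, and $w>0$ by continuity of $U$ at $x^*$. Apply Lemma 3 to $p_T$. Since $Z\ge we^{-U_\rho/(2T)}$, we have

$$\eta\le\frac Vw\,e^{-U_\rho/(2T)}<\eta_0\qquad\text{whenever}\qquad T<T_\delta:=\frac{U_\rho}{2\log\bigl(V/(w\eta_0)\bigr)}.$$

For such $T$, inequality (1) gives $\operatorname{Hess}F_{p_T}\ge h(\delta+\rho)-\eta>0$ on $B_\delta$. This is part 1.

By (2), every barycentre satisfies $r(b)^2\le4\delta^2(\frac19+\frac18)<\delta^2$. By (C), a strongly convex function has at most one minimiser in $B_\delta$. This is part 2.

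In part 3, the symmetry preserves $p_T$, so it fixes the unique barycentre $b$. Write $b=\exp_{x^*}v$ with $|v|<\delta$. Then $\exp_{x^*}(-v)=\exp_{x^*}v$, and $\delta<\operatorname{inj}M$ forces $v=0$. ∎

**Remarks.** Parts 2 and 3 for one radius imply the same statements for every larger radius. They can therefore be proved with any admissible $c$, without knowing the convexity radius.

If $\delta<R/2$ and $p\le\varepsilon$ outside $B_\delta$, then (1) with $\rho=\delta$ gives $\operatorname{Hess}F_p\ge h(2\delta)-V\varepsilon$. This implies a bound of the form $h(2\delta)(1-V\varepsilon)-\pi A_M\varepsilon$, as in [S, Lemma 2.2], with $A_M=V/\pi$.

## 4. The original critical temperature

As in [S], suppose that $n\ge2$, that $\delta<R/2$, and that

$$\mu_-r^2\le2U\le\mu_+r^2\qquad\text{on }\{r\le\rho\},$$

where $0<\mu_-\le\mu_+$ and $0<\rho\le R$. This restriction on $\rho$ is imposed in [S, §2.9.1]. Write $\theta=(2/\pi)^{n-1}$ and $\beta=\mathrm B(\frac12,\frac n2)$, where $\mathrm B$ is the Beta function.

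The critical temperature of [S, §2.7] is the minimum of four thresholds, called $T_W^1,T_W^2,T_\delta^1,T_\delta^2$. Below it, the definitions of $T_\delta^1$ and $T_W^2$ give, respectively,

$$\Bigl(\frac{2\pi T}{\mu_-}\Bigr)^{1/2}\le\delta^2\Bigl(\frac{\mu_-}{\mu_+}\Bigr)^{n/2}\frac{\theta\beta}{4D}, \tag{3}$$

$$\Bigl(\frac2\pi\Bigr)^{1/2}\Bigl(\frac{\mu_+}T\Bigr)^{(n+1)/2}e^{-U_\rho/T}\le\Bigl(\frac{\mu_+}{\mu_-}\Bigr)^{n/2}\frac{2(2\pi)^{n/2}}{\beta DV}. \tag{4}$$

The final fractions are the constants $D_n$ and $C_n$ of [S]. The other two thresholds turn out to be unnecessary.

**Proposition 4.** *If $T$ satisfies (3) and (4), then all three conclusions of Theorem 1 hold, and $\operatorname{Hess}F_{p_T}\ge\frac14$ on $B_\delta$.*

*Proof.* We estimate the quantities in Lemma 3. Put

$$\sigma^2=\frac T{\mu_+},\quad \tau^2=\frac T{\mu_-},\quad K=\Bigl(\frac\tau\sigma\Bigr)^n\ge1,\quad G=(2\pi\sigma^2)^{n/2},\quad L=Ve^{-U_\rho/T}.$$

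Conditions (3) and (4) become

$$K\tau\le\frac{\theta\beta\delta^2}{4\sqrt{2\pi}\,D},\qquad \frac LG\le\frac{\sqrt{2\pi}\,K\sigma}{\beta D}.$$

For $n\ge2$ we have $\beta\le2$, $\theta\le2/\pi$ and $n\theta\le4/\pi$. Also $\sigma\le\tau$ and $D\ge2R>4\delta$. Hence

$$nK\tau\le\frac{\delta}{(2\pi)^{3/2}}<\frac\delta{15},\qquad \frac LG\le\frac{\delta^2}{2\pi D^2}<\frac1{100}. \tag{5}$$

By the Bishop and Günther comparison theorems [Cha], the Jacobian $J$ of $\exp_{x^*}$ satisfies

$$1\ge J(v)\ge\Bigl(\frac{\sin c|v|}{c|v|}\Bigr)^{n-1}\ge1-\frac{(n-1)c^2|v|^2}6\qquad(|v|<2R).$$

The last expression is negative for $|v|\ge2R$, so for a lower bound we may integrate it over all of $\mathbb R^n$.

Evaluating $U$ at a point with $r=\rho$ gives $U_\rho\le\mu_+\rho^2/2$. Thus $\int_{M\setminus B_\rho}e^{-r^2/2\sigma^2}\le L$, and

$$Z\ge\int_{B_\rho}e^{-r^2/2\sigma^2}\ge\int_{B_{2R}}e^{-r^2/2\sigma^2}-L\ge G\Bigl(1-\frac{n(n-1)c^2\sigma^2}6\Bigr)-L\ge0.98\,G .$$

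The last step uses (5), which gives $nc\sigma<\pi/60$. Consequently,

$$\eta\le\frac LZ\le\frac{\delta^2}{6D^2}<\frac1{96},$$

$$\int_{B_\rho}r^2p_T\le\frac1Z\int_{\mathbb R^n}|v|^2e^{-|v|^2/2\tau^2}\,dv=nK\tau^2\,\frac GZ\le(nK\tau)^2<\Bigl(\frac\delta{15}\Bigr)^2 .$$

Now (2) gives $r(b)^2\le4\delta^2(\frac1{225}+\frac16)<\delta^2$ for every barycentre $b$.

On $B_\rho$ we have $c(\delta+r)<3\pi/4$. For $0<t\le3\pi/4$,

$$1-t\cot t=\sum_{k\ge1}\frac{2t^2}{k^2\pi^2-t^2}\le\frac{16}7\cdot\frac{t^2}3\le t^2 .$$

So (1) and Minkowski's inequality give, on $B_\delta$,

$$\operatorname{Hess}F_{p_T}\ge1-\eta-c^2\Bigl(\delta+\frac\delta{15}\Bigr)^2\ge1-\frac1{96}-\Bigl(\frac{4\pi}{15}\Bigr)^2>\frac14 .$$

Uniqueness and the symmetry statement follow as in Section 3. ∎

## 5. Complement: differentiability

The original proof passes through [S, Proposition 2.2], which says that the variance function is $C^2$ and may be differentiated twice under the integral. We have not needed this, but the same subtraction proves it. As in the proof in [S], the density is taken to be continuous. The $C^2$ assertion is known on all closed manifolds [QYY], so only its proof is new here.

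**Proposition 5.** *Let $p$ be a continuous positive density. Then $F_p$ is $C^2$. For $y\in M$ and $\Omega=M\setminus\operatorname{Cut}(y)$, we have*

$$\nabla F_p(y)=\int_\Omega\nabla f_x(y)\,p(x)\,dx,$$

*and the integral $\int_\Omega\operatorname{Hess}f_x(y)\,p(x)\,dx$ converges absolutely. If $M$ is symmetric, this integral equals $\operatorname{Hess}F_p(y)$ if and only if $M$ is simply connected.*

*Proof.* If $q$ is smooth, then $F_q(gy)=\int f_x(y)q(gx)\,dx$ is smooth in the isometry $g$. Since $g\mapsto gy$ is a surjective submersion, $F_q$ is smooth. Apply (A) with the nonnegative weights $\|q\|_\infty\pm q$. Since $F_1$ is constant, we get

$$\|\operatorname{Hess}F_q\|_{\mathrm{op}}\le2V\|q\|_\infty .$$

Also $|F_q|\le D^2V\|q\|_\infty$ and $|\nabla F_q|\le DV\|q\|_\infty$. Uniform approximation by smooth functions now shows that $F_q\in C^2$ for every continuous $q$. The gradient formula follows by dominated convergence, because $f_x$ is $D$-Lipschitz and $\operatorname{Cut}(y)$ is a null set.

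Fix a unit vector $v\in T_yM$. By (A), the linear functional

$$q\longmapsto\int_M q-\operatorname{Hess}F_q(y)(v,v)$$

on $C(M)$ is positive, so it is given by a finite positive measure $\nu_v$. For $q$ compactly supported in $\Omega$, we may differentiate under the integral. Hence $\nu_v$ has density $1-\operatorname{Hess}f_x(y)(v,v)$ on $\Omega$. This proves absolute convergence, and gives

$$\operatorname{Hess}F_q(y)(v,v)=\int_\Omega\operatorname{Hess}f_x(y)(v,v)\,q(x)\,dx-\int_{\operatorname{Cut}(y)}q\,d\nu_v. \tag{6}$$

Now let $M$ be symmetric. The symmetry at the midpoint of $x$ and $y$ exchanges them, so $\Delta f_x(y)=\Delta f_y(x)$ for $x\in\Omega$. In polar coordinates at $y$, write $dx=j(t,u)\,dt\,du$, and let $\ell(u)$ be the cut time. Then $\Delta f_y=j^{-1}\partial_t(tj)$. Taking $q=1$ in (6) and summing over an orthonormal basis $(e_i)$ gives

$$\sum_i\nu_{e_i}(\operatorname{Cut}(y))=\int_\Omega\Delta f_y=\int_{S^{n-1}}\ell(u)\,j(\ell(u),u)\,du .$$

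Since $p>0$, the last term of (6) with $q=p$ therefore vanishes for all $v$ exactly when the cut point is conjugate in almost every direction.

If $M$ is simply connected, every cut point is a first conjugate point, by Crittenden's theorem [Cr]. Conversely, suppose the cut point is conjugate in almost every direction. The cut time in the universal cover lies between $\ell(u)$ and the first conjugate time, so it equals $\ell(u)$ almost everywhere. The universal cover then has volume $V$, so it has one sheet. ∎
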